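\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Facts}[Theorem]{Facts}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Questions}[Theorem]{Questions}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\Aff}{\widehat{\mathbb A}}
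\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Quotient presentations of rational double points]{Quotient Presentations of the Rational Double Points in Characteristic $\mathbf p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the quotient of a formal affine space by a finite group scheme that acts freely outside the closed point. We ask how much of the action can be recovered from $X$.

In every dimension, $X$ determines the stabiliser of the closed point. Thus, if the group scheme fixes this point, then it is unique. We show by example that its action need not be.

For rational double points, we classify the actions up to conjugation. If the closed point is fixed, then the action is unique, which answers a question of Liedtke, Martin, and Matsumoto.

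Without this condition, and after dividing by normal subgroup schemes that act freely, the further actions are a single one for $E_8^1$ in characteristic $3$ and explicit families for two series of $D_n^r$-singularities in characteristic $2$. All but three singularities in these series admit infinitely many non-conjugate actions.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Klein's quotients}
The complex rational double points (RDPs) go back to Klein \cite{Klein}, who obtained them as quotients of the plane by finite subgroups of $\mathrm{SL}_2(\mathbb C)$. Outside the origin, the quotient map is the universal cover, so the singularity remembers both the group and its action.

Over an algebraically closed field $k$ of characteristic $p>0$, the RDPs were classified by Artin \cite{Artin}. Here, one needs finite group schemes to write them as quotients, and covering theory does not see the infinitesimal ones. We will use the following language.

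\begin{Definition}
A \emph{presentation} $(G,Y)$ of a singularity $X$ of dimension $d\geq2$ is an action of a finite group scheme $G$ on $Y=\Spec k[[u_1,\dots,u_d]]$ that is free outside the closed point and has $Y/G\cong X$. It is
\begin{enumerate}
\item \emph{very small} if the scheme-theoretic stabiliser of the closed point is $G$,
\item \emph{minimal} if no non-trivial normal subgroup scheme acts freely on $Y$.
\end{enumerate}
Two actions $(G,Y)$ and $(G',Y')$ are \emph{conjugate} if they are identified by isomorphisms $G\cong G'$ and $Y\cong Y'$.
\end{Definition}

Very small presentations are minimal. If a normal subgroup scheme $N$ acts freely, then $(G/N,Y/N)$ is again a presentation, so every presentation reduces to a minimal one.

\subsection{Earlier work}
Liedtke, Martin, and Matsumoto call $X$ a \emph{quotient singularity} if it has a very small presentation. They prove that this presentation is unique if $G$ is linearly reductive \cite[Theorem 8.1]{LRQ}. This covers the F-regular RDPs, and thus all RDPs if $p\geq7$. More recently, Vial \cite{Vial} showed that stabilisers are linearly reductive whenever the quotient is a splinter.

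In \cite[Theorem 1.12]{LMM}, Liedtke, Martin, and Matsumoto treat the other RDPs, except for $D_n^r$ with $2<4r<n$. They list the quotient singularities among them and verify case by case that the group scheme is unique. The following is left open, see \cite[Questions 1.1 and 1.2, Remark 9.4]{LMM}.

\begin{Questions}\label{questions}\
\begin{enumerate}
\item Does an arbitrary quotient singularity determine its group scheme? Does it determine the action?
\item Is the action unique up to conjugation at least for RDPs?
\end{enumerate}
\end{Questions}

\subsection{Arbitrary quotient singularities}
Our first result settles the first question.

\begin{Theorem}[Theorem \ref{thm: stabiliser} and Proposition \ref{prop: counter}]\label{thm: A}\
\begin{enumerate}
\item All presentations of a singularity have isomorphic stabilisers at the closed point. In particular, a quotient singularity determines its group scheme.
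\item For every $p$ and every $d\geq2$, there is a $d$-dimensional singularity with two non-conjugate very small presentations.
\end{enumerate}
\end{Theorem}

\subsection{Very small presentations of RDPs}
The second question has a positive answer, and no RDP has to be excluded.

\begin{Theorem}\label{thm: B}
Up to conjugation, an RDP $X$ has at most one very small presentation. It has one precisely in the following cases:
\begin{enumerate}
\item $p\geq5$.
\item $p=3$ and $X$ is neither $E_8^0$ nor $E_8^1$.
\item $p=2$ and $X$ is one of $A_n$, $D_{4r}^r$, $D_{4j}^0$, $E_6^0$, $E_6^1$, $E_7^3$, $E_8^0$, $E_8^2$, $E_8^4$.
\end{enumerate}
If the group scheme is neither \'etale nor linearly reductive, then it is $\balpha_p\times\Gamma$ with $\Gamma$ cyclic, and the action is the one in Table \ref{table: small}.
\end{Theorem}

\begin{table}[ht]
$$\begin{array}{|c|c|c|c|c|}
\hline
p& X&\text{vector field }D_0&\text{generator of }\Gamma&\text{weights of }u,v,D_0\\ \hline\hline
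5&E_8^0& v\partial_u+u^2\partial_v& \mathrm{id} &2,\ 3,\ 1\\
3&E_6^0& v\partial_u+u^3\partial_v& \mathrm{id} &1,\ 2,\ 1\\
3&E_7^0& v\partial_u+u^3\partial_v& (-u,-v) &1,\ 2,\ 1\\
2&D_{4j}^0& u^2\partial_u+v^{2j}\partial_v& \mathrm{id} &2j-1,\ 1,\ 2j-1\\
2&E_6^0& v^2\partial_u+u^2\partial_v& (\omega u,\omega^2v) &1,\ 1,\ 1\\
2&E_8^0& v^2\partial_u+u^4\partial_v& \mathrm{id} &3,\ 5,\ 7\\ \hline
\end{array}$$
\caption{Very small actions ($\omega$ is a primitive third root of unity)}
\label{table: small}
\end{table}

That these six types are quotients by these group schemes is known from \cite[Lemma 3.6]{Matsumoto} and \cite[Section 9]{LMM}. What is new is that there are no other actions.

\begin{Remark}
The list in Theorem \ref{thm: B} differs from \cite[Theorem 1.12]{LMM} at $E_8^1$ in characteristic $3$. The $\bM_2$-action constructed there is free outside the closed point, but we will see that the stabiliser of this point is only $\balpha_3$. The same happens for the group schemes of length at least $4$ in \cite[Proposition 9.27]{LMM}. These actions are minimal presentations, but they are not very small in the sense of \cite[Definition 8.1]{LMM}.
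\end{Remark}

\subsection{Beyond very small actions}
To include these examples, we drop the condition on the closed point altogether. The group scheme remains unique, but now the action has moduli.

\begin{Theorem}\label{thm: C}
An RDP with a very small presentation has no other minimal presentation. The remaining RDPs that admit a presentation, the group schemes of their minimal presentations, and the numbers of conjugacy classes of these are as follows, where $q=2^e\geq4$ and $j\geq1$:
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|l|}
\hline
p&X&G&\text{conjugacy classes}\\ \hline\hline
3&E_8^1&\bM_2&1\\
2&D_{4(q-1)j}^{(q-2)j}&\balpha_q&1\text{ for }D_{12}^2,\text{ otherwise }\infty\\
2&D_{2q-2}^{q/2-1}&\mathbf L_{2,e}[V-F^{e-1}]&1\text{ for }D_6^1,D_{14}^3,\text{ otherwise }\infty\\ \hline
\end{array}$$
The action in the first row is that of Proposition \ref{prop: E81}. The actions in the other rows are the $Y_\eps$ of \eqref{eq: model}, and two of these are conjugate if and only if the induced actions on the curve $\Spec k[[v]]$ are.
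\end{Theorem}

In particular, the two series are the ones predicted in \cite[Remark 9.30]{LMM}.

\begin{Example}
Let $p=2$. For every $\lambda\in k$, the formulas
$$u\mapsto \frac{u}{1+tu},\qquad v\mapsto v+(v^8+\lambda v^{12})t+t^2,\qquad t^4=0,$$
define an $\balpha_4$-action with quotient $D_{24}^4$. The actions for $\lambda$ and $\lambda'$ can only be conjugate if $\lambda^{15}=\lambda'^{15}$.
\end{Example}

\subsection*{Organisation}
In Section \ref{sec: stabiliser}, we compare the stabilisers of two presentations.

In Section \ref{sec: surfaces}, we prove three constraints on presentations of surface singularities and collect what we need from \cite{LMM}.

In Section \ref{sec: alphap}, we show that the actions of Table \ref{table: small} are unique.

In Section \ref{sec: sym}, we explain how to deform equivariant maps to symmetric powers of a curve. This is our tool for larger group schemes.

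In Sections \ref{sec: D} and \ref{sec: E}, we apply it to types $D$ and $E$ and prove Theorems \ref{thm: B} and \ref{thm: C}.

In Section \ref{sec: counter}, we give the examples for Theorem \ref{thm: A}(2).

\subsection*{Notations and Conventions}
For a presentation, we write $Y=\Spec S$ and $X=\Spec R$, with maximal ideals $\nn$ and $\mm$. We let $U$ be the punctured spectrum of $R$ and $H\subseteq G$ the stabiliser of the closed point. Differentials are continuous, and products of spectra of complete local rings are completed. Names and equations of RDPs and names of group schemes are those of \cite{LMM}.

\section{The stabiliser of the closed point}\label{sec: stabiliser}

In this section, we compare two presentations on their fibre product, as one does for finite groups. The input is purity: a torsor under a finite group scheme over the punctured spectrum of a regular local ring of dimension at least $2$ extends over the closed point \cite[Lemme 2]{MB}.

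\begin{Lemma}\label{lem: purity}
Let $(G,Y)$ be a presentation of $X$ and let $X'\to X$ be finite and surjective with $X'$ regular and local. Let $Z$ be the spectrum of the ring of functions on $(Y\times_XX')|_U$. Then, $Z\to X'$ is a $G$-torsor and $Z\to Y$ is finite and flat. Every action of a finite group scheme on $X'$ over $X$ lifts to an action on $Z$ over $Y$ that commutes with $G$.
\end{Lemma}

\begin{proof}
By purity, $(Y\times_XX')|_U$ extends to a $G$-torsor over $X'$. This torsor is affine and Cohen--Macaulay, hence equal to $Z$. It is finite over the regular scheme $Y$, hence flat. The last claim follows from the definition of $Z$.
\end{proof}

\begin{Theorem}\label{thm: stabiliser}
If $(G,Y)$ and $(G',Y')$ are presentations of $X$, then their stabilisers $H$ and $H'$ are isomorphic.
\end{Theorem}

\begin{proof}
Apply Lemma \ref{lem: purity} to $X'=Y'$. By symmetry, $G\times G'$ acts on $Z$, the map $Z\to Y'$ is a $G$-torsor, and $Z\to Y$ is a $G'$-torsor. Let $K\subseteq G\times G'$ be the stabiliser of a closed point $z\in Z$. The first projection maps $K$ to $H$. For a $T$-valued point $g$ of $H$, the points $gz$ and $z$ have the same image in $Y$, so there is exactly one $g'\in G'(T)$ with $(g,g')z=z$. Thus, $K\cong H$, and likewise $K\cong H'$.
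\end{proof}

\section{Presentations of surface singularities}\label{sec: surfaces}

In this section, $X$ has dimension $2$. Note that $Y/G^\circ\to X$ restricts to the universal \'etale cover of $U$. We call $Y/G^\circ$ the \emph{universal cover} of $X$.

\subsection{The Lie algebra}
\begin{Lemma}\label{lem: Lie}
Let $(G,Y)$ be minimal with $G^\circ\neq1$. Then, $\Lie G$ is spanned by one vector field $D$, and $D(S)\subseteq\nn$. Moreover, $G^\circ$ is either $\bmu_{p^e}$ or unipotent, and none of its non-trivial subgroup schemes acts freely. If $G^\circ$ is $\bmu_{p^e}$ or $\balpha_p$, then the presentation is very small.
\end{Lemma}

\begin{proof}
The action of $G^\circ$ is free at a point if and only if $\OO_Y\otimes\Lie G\to\Theta_Y$ is injective on the fibre there. By minimality, this fails exactly at the closed point. If $\dim\Lie G=2$, then it would fail along a divisor. This gives the first claim.

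Hence, $G^\circ\cong\Spec k[t]/(t^{p^e})$ as a scheme, its subgroup schemes are the Frobenius kernels, and the smallest of these fixes the closed point. By \cite[Proposition 2.9]{Fakhruddin}, an infinitesimal group scheme with one-dimensional Lie algebra is multiplicative or unipotent.

Finally, $G(k)$ fixes the closed point. If $\bmu_{p^e}$ moved it, then $\bmu_p$ would fix a non-zero tangent vector to the orbit. Since the $\bmu_p$-action is linearisable, it would fix a curve, which is impossible.
\end{proof}

\subsection{Reflexive modules}
\begin{Lemma}\label{lem: rank}
Let $(G,Y)$ be a presentation with $G$ infinitesimal and unipotent. Then, $S\cong N^{\oplus[G:H]}$ for an indecomposable reflexive $R$-module $N$ of rank $|H|$, and $|H|$ annihilates $\Cl(X)$.
\end{Lemma}

\begin{proof}
Let $A=S\#kG$ be the smash product, whose modules are the equivariant $S$-modules. The map $A\to\End_R(S)$ of reflexive $R$-modules is an isomorphism over $U$, hence an isomorphism. By Nakayama's lemma, a simple $A$-module is killed by the ideal of the orbit $G/H\subseteq Y$. Thus, it corresponds to a simple representation of $H$, which is trivial. So there is just one simple $A$-module, and it has dimension $[G:H]$. Since $R$ is complete, idempotents lift, and we obtain the decomposition.

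If $L$ is reflexive of rank one, then $(S\otimes L)^{**}\cong S$ because $S$ is factorial. By Krull--Schmidt, $(N\otimes L)^{**}\cong N$. Now take determinants.
\end{proof}

By Artin and Verdier \cite{AV}, in every characteristic the ranks of the non-free indecomposable reflexive modules over an RDP are the coefficients of the fundamental cycle. In the situation of the lemma, we get
\begin{equation}\label{eq: rank}
|H|\leq2\ \text{ for type }D_n,\qquad |H|\leq6\ \text{ for type }E_8.
\end{equation}

\subsection{$\balpha_p$-torsors and differential forms}
There is an exact sequence
$$0\to R/R^p\to H^1_{\mathrm{fl}}(U,\balpha_p)\to H^2_\mm(R)[F]\to0,$$
where $b\in R$ is sent to the torsor $[b]$ with equation $t^p=b$. We call the image of a torsor $P$ on the right its \emph{class}. If $P$ is locally given by $t_i^p=f_i$, then the $df_i$ glue to a form $\eta(P)\in\Omega:=H^0(U,\Omega^1_X)$. The map $\eta$ is additive, and $\eta(cP+[b])=c^p\eta(P)+db$ for $b,c\in R$.

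\begin{Lemma}\label{lem: eta}
Let $(G,Y)$ be a presentation with $G$ infinitesimal and $X$ not regular. Let $G'$ be the kernel of a surjection $G\to\balpha_p$ and let $P=(Y/G')|_U$. Then,
$$\eta(P)\notin\mm\,\Omega+dR.$$
In particular, the class of $P$ does not lie in $\mm\cdot H^2_\mm(R)[F]$.
\end{Lemma}

\begin{proof}
Embed $G$ into some $\mathrm{GL}_n$ and let $B$ be the completion of $\mathrm{GL}_n$ at the identity. Then, $G$ acts freely on $Y\times B$, so $Z=(Y\times B)/G$ and $Z'=(Y\times B)/G'$ are regular. Hence, the $\balpha_p$-torsor $Z'\to Z$ is given by $t^p=f$ with $f\in\mm_Z\setminus\mm_Z^2$. Over $U$, it is the pullback of $P$, so $\eta(P)$ pulls back to $df$.

The closed fibre $Z_0$ of $Z\to X$ has codimension $2$, so all elements of $\Omega$ pull back to regular forms on $Z$. Thus, if $\eta(P)\in\mm\,\Omega+db$ with $b\in\mm$, then $b\notin\mm_Z^2$. By prime avoidance, there are $g_1,\dots,g_l\in\mm_Z$ that form a system of parameters on $Z_0$ and such that $b,g_1,\dots,g_l$ are independent modulo $\mm_Z^2$. Then, $\OO_Z/(g_1,\dots,g_l)=k[[b,w]]$ is a finite extension of $R$. It equals $R[w]$ by Nakayama's lemma, and since $R$ is normal, it is free over $R$. So $R$ is regular, a contradiction.
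\end{proof}

If $(G,Y)$ is minimal with $G\neq1$ infinitesimal and unipotent, then there is exactly one such $G'$, and we call $P$ the \emph{first torsor} of the presentation. By Lemma \ref{lem: Lie}, $(G',Y)$ is a minimal presentation of $Y/G'$.

\subsection{Known results on RDPs}
\begin{Facts}\label{facts}
Let $X$ be an RDP and let $M\subseteq H^2_\mm(R)$ be the submodule on which Frobenius is nilpotent.
\begin{enumerate}
\item \textup{(\cite{Artin}, \cite[Table 2 and Section 9]{LMM})} The universal cover of $X$ fails to be F-regular exactly for $E_7^0$ $(p=3)$, for $E_6^0$ $(p=2)$, and for the following RDPs, which are their own universal covers:
\begin{gather*}
E_8^0\ \ (p=5),\qquad E_6^0,\,E_8^0,\,E_8^1\ \ (p=3),\\
D_n^r\text{ with }4r<n,\ E_7^0,\,E_7^1,\,E_7^2,\,E_8^0,\,E_8^1,\,E_8^3\ \ (p=2).
\end{gather*}
Every other RDP is F-regular, or has a regular universal cover, or is of type $D_n^r$ with $4r>n$. The latter have no very small presentation \textup{\cite[Corollary 9.20]{LMM}}.
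\item \textup{(\cite[Proposition 6.2]{LMM})} For the four displayed RDPs with $p\geq3$, we have $\dim M=1$. If $p=2$, then $H^2_\mm(R)[F]$ is generated by $z/(xy)$ for $E_7^0$ and $E_8^1$, and by $z/(xy^{\lfloor s/2\rfloor})$ for $D_{2m}^{m-s}$.
\item \textup{(\cite[Lemmas 9.17 and 9.21]{LMM})} Let $R_1$ be the ring of functions on an $\balpha_p$-torsor over $U$ of non-zero class. If $p=2$ and $X$ is $E_7^2$, $E_7^1$, or $E_8^3$, then $R_1$ is of type $D_5^{1/2}$, $D_7^{1/2}$, or $E_7^2$, respectively. If $p=3$ and $X$ is $E_8^1$, then $R_1$ is of type $E_6^0$, and the equations given there show $x,z\in\mm_{R_1}^2$ and $y^2\in\mm_{R_1}^3$.
\item \textup{(\cite[proof of Lemma 9.18]{LMM})} If $p=3$, then $E_8^1$ has a presentation.
\end{enumerate}
\end{Facts}

\section{Quotients by $\balpha_p$}\label{sec: alphap}

In this section, we treat the RDPs of Table \ref{table: small}. We show that any presentation has the tabulated vector field as its leading term, and then remove the higher terms by the Poincar\'e--Dulac method.

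\begin{Proposition}\label{prop: alphap}
Every minimal presentation of an RDP in Table \ref{table: small} is conjugate to the one given there.
\end{Proposition}

\begin{proof}
Let $S_0=k[[u,v]]$ with the tabulated action and weights. The universal cover of $X$ is the spectrum of $R_0=\ker D_0=k[[u^p,v^p,g]]$, where $g$ is $v^2+u^3$, $v^2+u^4$, or $D_0(uv)$ for $p=5$, $3$, or $2$. Let $P_0$ be the corresponding $\balpha_p$-torsor.

\emph{Step 1: Cohomology.} For an $\balpha_p$-module, $H^1$ is $\ker D_0^{p-1}/\operatorname{im}D_0$. By the Hochschild--Serre sequence, $H^1(\balpha_p,S_0)$ is the kernel of $H^2_\mm(R_0)\to H^2_\mm(S_0)$. This is $H^2_\mm(R_0)[F]$, since $S_0^p\subseteq R_0$ and $S_0$ is F-injective. For odd $p$, it is therefore spanned by the class of $1$, by Facts \ref{facts}(2). For $p=2$, it is $R_0/\operatorname{im}D_0=k[u^2,v^2]/(D_0u,D_0v)$. In all cases, it is a cyclic $R_0$-module.

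Let $\Theta$ be the module of derivations of $S_0$. We claim that all weights of $H^1(\balpha_p,\Theta)$ are at most the weight of $D_0$. If $p=2$, then $D_0$ commutes with $\partial_u$ and $\partial_v$, so $H^1(\balpha_p,\Theta)=H^1(\balpha_p,S_0)\otimes\langle\partial_u,\partial_v\rangle$ and the claim can be read off from the table. If $p$ is odd, then we use the equivariant exact sequence
$$0\to S_0D_0\to\Theta\xrightarrow{\ \xi\mapsto\xi(g)\ }J\to0,\qquad J=(g_u,g_v).$$
The left term contributes at most $D_0$. Every weight of $H^1(\balpha_p,J)$ occurs in $S_0/J$ or in $H^1(\balpha_p,S_0)$, so it is smaller than that of $g$. Thus, the right term contributes only negative weights.

\emph{Step 2: The leading term.} Let $(G,Y)$ be minimal. By Theorem \ref{thm: stabiliser} and Lemma \ref{lem: Lie}, $G^\circ$ is non-trivial and unipotent. Let $P$ be the first torsor of $(G^\circ,Y)$. By Lemma \ref{lem: eta}, the classes of $P$ and of $P_0$ both generate $H^2_\mm(R_0)[F]$. Hence, $P=c(P_0+[b])$ with $c\in R_0^\times$ and $b\in R_0$.

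The ring of functions on $P$ is then the kernel of $D_0-\partial_t$ on $S_0[t]/(t^p-b)$. The bijection $f\mapsto\sum_{i<p}t^iD_0^if/i!$ identifies it with $S_0$, equipped with the derivation $D=c^{-1}D_0$ and the product
$$f\star f'=ff'+b\sum_{i=1}^{p-1}\frac{D_0^if\cdot D_0^{p-i}f'}{i!\,(p-i)!}.$$
The correction raises the weight. So this ring is a power series ring in $u,v$, and after rescaling, $D$ is $D_0$ plus terms of higher weight. By purity, the kernel of $G^\circ\to\balpha_p$ acts freely on $Y$, so it is trivial.

It follows that $(G,Y)$ is very small, and $G\cong\balpha_p\times\Gamma$ by Theorem \ref{thm: stabiliser}. Thus, $P$ is $\Gamma$-invariant, and by averaging we may take $b$ and $c$ to be $\Gamma$-invariant. An $\balpha_p$-torsor over a reduced base has no automorphisms, so $\Gamma$ acts on $u,v$ as in the table.

\emph{Step 3: The higher terms.} Let $D_1$ be the term of lowest weight in $D-D_0$. From $D^p=0$ we get $\operatorname{ad}(D_0)^{p-1}D_1=0$. By Step 1, $D_1=[D_0,\xi]$ with $\xi$ homogeneous of positive weight, and we may take $\xi$ to be $\Gamma$-invariant. Passing to the coordinates $u-\xi(u)$, $v-\xi(v)$ removes $D_1$. This process converges to coordinates in which $D=D_0$.
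\end{proof}

\section{Equivariant maps to symmetric powers}\label{sec: sym}

In this section, $G$ is an infinitesimal group scheme that acts freely on $\Aff^1=\Spec k[[\tau]]$ and preserves $d\tau$. It then acts on the symmetric power $W=\Spec k[[e_1,\dots,e_n]]$, where the $e_i$ are the elementary symmetric functions of $\tau_1,\dots,\tau_n$.

Let $G$ also act on a complete local scheme $Y=\Spec S$. An equivariant local morphism $\phi\colon Y\to W$ is the same as a $G$-stable divisor in $Y\times\Aff^1$ that is finite and flat of degree $n$ over $Y$. Its ring of functions is
$$S_\phi=S[\tau]/(\tau^n-\phi^*e_1\,\tau^{n-1}+\dots\pm\phi^*e_n).$$

\begin{Lemma}\label{lem: exp}\
\begin{enumerate}
\item $S_\phi$ is projective in the category of equivariant $S$-modules.
\item There is an equivariant isomorphism $\phi^*\Omega^1_W\cong S_\phi$ with $de_1\mapsto1$.
\item For every equivariant $S$-linear map $\xi\colon\phi^*\Omega^1_W\to S$ with image in $\nn$, there is an equivariant $\phi_\xi\colon Y\to W$, such that for all $f\in\OO_W$
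$$\phi_\xi^*f=\phi^*f+\xi(df)+\sum_{i\geq2}f_i(\xi).$$
Here, the $f_i\in\Sym^i_S(\phi^*\Omega^1_W)$ do not depend on $\xi$, and they are invariant if $f$ is.
\end{enumerate}
\end{Lemma}

\begin{proof}
The functor $\Hom_S(S_\phi,-)$ is exact and takes values in equivariant $S_\phi$-modules. On these, taking invariants is exact, because $G$ acts freely on $\Spec S_\phi$. This shows (1).

The map $g\mapsto\sum_ig(\tau_i)\,d\tau_i$ is equivariant. For $1\leq l\leq n$, it sends the basis element $e_{l-1}-e_{l-2}\tau+\dots\pm\tau^{l-1}$ to $de_l$. This shows (2).

Let $I\subseteq\OO_{Y\times W}$ be the ideal of the graph of $\phi$. By (1) and (2), the map $I\to I/I^2=\phi^*\Omega_W^1$ has an equivariant $S$-linear section. It identifies $\OO_{Y\times W}$ equivariantly with the completed symmetric algebra of $\phi^*\Omega^1_W$. Evaluating at $\xi$ gives (3).
\end{proof}

\section{The $D_n^r$-singularities in characteristic $2$}\label{sec: D}

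In this section, $p=2$ and we classify the minimal presentations of $D_n^r$ for $4r<n$. For even $n=2m$, we put
$$s=m-r,\qquad \ell=s-r>0,$$
so that the equation is $z^2+x^2y+xy^m+xy^sz$. Involutions are denoted by $\sigma$ or by a bar. The \emph{fixed ideal} of $\sigma$ is the ideal generated by all $g+\bar g$.

\subsection{A regular double cover}
\begin{Lemma}\label{lem: double}
Let $\sigma$ be an involution of $k[[w]]$ with $\ord(w+\bar w)=2s$. Extend it to $\wt R=k[[w,\pi]]$ by $\bar\zeta=\zeta+1$, where $\zeta=1/(w^\ell\pi)$. Then, $\wt R^\sigma$ is of type $D_{2m}^r$, and outside the closed point the fixed ideal is $(w^\ell)$.
\end{Lemma}

\begin{proof}
We have $\bar\pi=(w/\bar w)^\ell\pi/(1+w^\ell\pi)$. So $\sigma$ preserves $\wt R$ and $\pi+\bar\pi\equiv w^\ell\pi^2$ modulo $w^{\ell+1}$, which gives the second claim.

The quadratic extension defined by $\sigma$ is the Artin--Schreier extension of $y^{1-2s}$ for a suitable uniformiser $y$. Multiplying $w$ and $\pi$ by units, we may thus assume $w^2+y^sw=y$. The elements
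$$y=w\bar w,\qquad x=\pi\bar\pi=\frac1{y^\ell(\zeta^2+\zeta)},\qquad z=x(w+y^s\zeta)$$
lie in $\wt R^\sigma$ and satisfy $(z/x)^2+y^s(z/x)=y+y^m/x$. This is the equation of $D_{2m}^r$. As $\wt R$ has rank $4$ over $k[[x,y]]$ and $k[[x,y]][z]$ is normal of rank $2$, the latter is $\wt R^\sigma$.
\end{proof}

\subsection{The models}
Let $q=2^e\geq4$, $h=q/2$, and $\theta\in\{0,1\}$. Let $\bG_{q,\theta}=\Spec k[t]/(t^q)$ with the group law
$$t*t'=t+t'+\theta(tt')^h.$$
Thus, $\bG_{q,0}=\balpha_q$ and $\bG_{q,1}=\mathbf L_{2,e}[V-F^{e-1}]$. We also put $\bG_{2,0}=\balpha_2$.

This group scheme acts freely on the affine line by $\tau\mapsto\tau*t$, preserving $d\tau$. Every $\bG_{q,\theta}$-torsor over a complete local ring with residue field $k$ carries a \emph{normalised} function, that is, a $\tau$ in the maximal ideal that transforms as $\tau\mapsto\tau*t$. Indeed, the twist of the line by the torsor is smooth, so a solution on the closed fibre lifts.

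Let $W$ be the symmetric square, with coordinates $a=e_1$ and $v=e_2$. Since $\tau^h\mapsto\tau^h+t^h$, the function
$$\Sigma=a+\theta v^h$$
is invariant. Let $\eps\in yk[[y]]$, with $\eps\neq0$ if $\theta=0$. The equation $\Sigma=\eps(v^q)$ defines a stable curve $C_\eps=\Spec k[[v]]$ in $W$, on which $a=\theta v^h+\eps(v^q)$. Its double cover $C'_\eps=\Spec k[[\tau]]$ is given by $\tau^2+a\tau+v=0$. Here,
$$\tau^h=a^{h-1}\tau+\nu,\qquad \nu=\sum_{i=1}^{e-1}a^{h-2^i}v^{2^{i-1}}.$$
Let $Y_\eps=\Spec k[[u,v]]$, where $T=1/u$ transforms by the same affine formula as $\tau$:
\begin{equation}\label{eq: model}
\begin{aligned}
v&\mapsto v+at+t^2+\theta\,(a\nu\,t^h+a^ht^{h+1}),\\
T&\mapsto T+t+\theta\,(a^{h-1}T+\nu)\,t^h.
\end{aligned}
\end{equation}
The Lie algebra is spanned by $D=u^2\partial_u+a\partial_v$. Intrinsically, $Y_\eps$ is the completion of the $\mathbb P^1$-bundle over $C_\eps$ associated to the equivariant module $\OO_{C'_\eps}$, at the only zero of $D$.

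\begin{Lemma}\label{lem: models}
$Y_\eps$ is a minimal presentation with stabiliser $\balpha_2$. The quotient is $D_{2m}^r$ with $m=(q-1)\ell$ and $r=(h-1)\ell$, where $\ell=2\ord\eps$ if $\theta=0$ and $\ell=1$ if $\theta=1$.
\end{Lemma}

\begin{proof}
The first claim follows from the formula for $D$ and from \eqref{eq: model}. On $k[[u,\tau]]$, put $w=\tau^q$ and $\zeta=(T+\tau)/a$. Both $T+\tau$ and $a$ are multiplied by $1+\theta a^{h-1}t^h$, so $\zeta$ is invariant, and $\bar\zeta=\zeta+1$. Since $\ord_\tau a=q\ell$, the invariant $\pi=1/(w^\ell\zeta)$ is a unit times $u$. Comparing degrees, the invariant ring of $k[[u,\tau]]$ is $k[[w,\pi]]$. Now apply Lemma \ref{lem: double} with $2s=q\ell$.
\end{proof}

\subsection{The group scheme}
Let $(G,Y)$ be a minimal presentation of $D_n^r$ with $4r<n$. By Facts \ref{facts}(1), $G$ is infinitesimal and not linearly reductive, so it is unipotent, say of length $q=2^e$. If $n$ were odd, then $\Cl(X)$ would be cyclic of order $4$, contradicting Lemma \ref{lem: rank} and \eqref{eq: rank}. Thus, $n=2m$.

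We apply Lemma \ref{lem: purity} to the double cover $\wt R$, with the coordinates of the proof of Lemma \ref{lem: double}. We obtain a $G$-torsor $\Spec\wt S\to\Spec\wt R$ with a commuting involution $\sigma$. The ring $\wt S$ is free of rank $2$ over $S=\wt S^\sigma$.

\begin{Lemma}\label{lem: regular}
Let $\tau\in\wt S$ lift a coordinate on the closed fibre of this torsor. Then, $\wt S=k[[\tau,\pi]]=S\oplus S\tau$. Moreover, $\tau+\bar\tau$ is a unit times $w^\ell$, and $2s=q\ell$.
\end{Lemma}

\begin{proof}
Put $i=\lfloor s/2\rfloor$. The generator of $H^2_\mm(R)[F]$ satisfies
$$\Bigl(\frac z{xy^i}\Bigr)^2=y^{1-2i}+\frac{y^{m-2i}+y^{s-2i}z}{x}.$$
So the first torsor has $\eta=c^2\,dy/y^{2i}+db$ with $b,c\in R$. If $f$ is the equation of $X$, then $f_x$ and $f_z$ are divisible by $y^s$, while $f_y$ has no zero on $U\cap\{y=0\}$. Hence, $dy/y^s\in\Omega$. By Lemma \ref{lem: eta}, $s$ is even and $c$ is a unit.

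Then, $dy=y^sdw$, so $\eta$ restricts to a unit times $dw$ on $\wt R/(\pi)=k[[w]]$. Therefore, $\wt S^{G'}/(\pi)$ is regular, where $G'\subseteq G$ has index $2$. We have $\wt S=\wt R[\tau]$, $\wt S^{G'}=\wt R[\tau^{q/2}]$, and $\tau^q\in\wt R$. It follows that $\tau^q$ is a uniformiser modulo $\pi$, and $\wt S=k[[\tau,\pi]]$.

The fixed ideal of $\wt S$ is principal, because $\wt S$ is free of rank $2$ over $S$. It is $(w^\ell)$ over $U$, hence everywhere. On $\wt S/(\pi)=k[[w^{1/q}]]$, the fixed ideal is generated by $\tau+\bar\tau$ and has colength $2s$. Thus, $2s=q\ell$, and $\tau+\bar\tau$ generates $(w^\ell)$. The latter means that $1,\tau$ is a basis.
\end{proof}

\begin{Lemma}\label{lem: group}
Either $G\cong\bG_{q,0}$ and $\ell$ is even, or $G\cong\bG_{q,1}$ with $q\geq4$ and $\ell=1$.
\end{Lemma}

\begin{proof}
Let $G_i$ be the quotient of $G$ of length $2^i$. Setting $\pi=0$, we obtain a $\sigma$-equivariant $G_i$-torsor $k[[w^{1/2^i}]]$ over $k[[w]]$.

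Suppose that $G_i\cong\bG_{2^i,\theta}$, as is the case for $i=1$. Let $\tau_i$ be a normalised function on this torsor. Then,
$$\gamma=(\tau_i+\bar\tau_i)+\theta(\tau_i\bar\tau_i)^{2^{i-1}}$$
is invariant under $G_i$ and $\sigma$. So it lies in $k[[y]]$, and its $\tau_i$-order is infinite or divisible by $2^{i+1}$. The first summand has order $2s=q\ell\geq2^i$. If $\theta=1$, then the second has order $2^i$, which forces $i=e$ and $\ell=1$. If $\theta=0$, then $\ord_y\gamma=s/2^i$, which for $i=e$ says that $\ell$ is even.

It remains to show that $G_{i+1}\cong\bG_{2^{i+1},\theta}$ for some $\theta$ if $i<e$ and $G_i=\balpha_{2^i}$. The ring $H^*(\balpha_{2^i},k)$ is polynomial on the classes $\lambda_l\in H^1$ of $t^{2^l}$, $0\leq l<i$, see \cite[I.4.27]{Jantzen}. The equivariant torsor defines a ring homomorphism
$$H^*(G_i,k)\to H^*(\langle\sigma\rangle,k[[w]]),$$
which factors through $H^*(G_{i+1},k)$. In degrees $1$ and $2$, the target is $k[[y]]/(y^s)$, the cup product is multiplication, and $\lambda_l\mapsto\gamma^{2^l}$.

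Now, $G_{i+1}$ is a central extension of $G_i$ by $\balpha_2$. Its pushout along $\balpha_2\subseteq\mathbb G_a$ has a class $Q\in H^2(G_i,k)$, which vanishes on $G_{i+1}$ and thus maps to zero. The images of the monomials $\lambda_l\lambda_{l'}$ have the orders $(2^l+2^{l'})s/2^i$. These are pairwise distinct, and they are less than $s$ unless $l=l'=i-1$. Hence, $Q=c\lambda_{i-1}^2$ with $c\in k$.

This means that there is a function $g$ on $G_{i+1}$ that restricts to the coordinate of $\balpha_2$ and has coproduct $g\otimes1+1\otimes g+c\,t^{2^{i-1}}\otimes t^{2^{i-1}}$. It is a coordinate on $G_{i+1}$, and $t\in g^2k[g^2]$. So $t^{2^{i-1}}$ is a scalar multiple of $g^{2^i}$, and rescaling $g$ finishes the proof.
\end{proof}

If $q=2$, then $r=0$ and $m$ is even, and Proposition \ref{prop: alphap} applies. From now on, $q\geq4$ and $G=\bG_{q,\theta}$.

\subsection{The action}
\begin{Proposition}\label{prop: normal form}
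$Y$ is equivariantly isomorphic to some $Y_\eps$.
\end{Proposition}

\begin{proof}
Choose a normalised $\tau\in\wt S$. The pair $(\tau,\bar\tau)$ defines an equivariant $\phi_0\colon Y\to W$ with $S_{\phi_0}=\wt S$. The element $T=\tau+a\zeta$ is $\sigma$-invariant, and by Lemma \ref{lem: regular}, $1/T$ is a unit times $\pi$. So $\pp=(1/T)\subseteq S$ is a $G$-stable ideal, and $S/\pp=k[[\tau]]^\sigma=k[[v]]$. The invariants of this ring are $k[[y]]=k[[v^q]]$. Hence, $\phi_0$ maps $V(\pp)$ isomorphically onto some $C_\eps$. Let $f=\Sigma+\eps(v^q)$ be its equation, so that $df=de_1$.

Call an equivariant $\phi\colon Y\to W$ \emph{admissible} if it agrees with $\phi_0$ on $V(\pp)$. For such a $\phi$, we claim that there is an equivariant $S$-linear map
$$\xi_\phi\colon S_\phi\to\pp^{-1}\quad\text{such that }\xi_\phi(1)=1\text{ and }\xi_\phi(\tau)\text{ generates }\pp^{-1}.$$
For $\phi_0$, take $g\mapsto g+\zeta(g+\bar g)$, which sends $\tau$ to $T$. It induces a map from $S_\phi/\pp S_\phi=\wt S/\pp\wt S$ to $\pp^{-1}/S$, which lifts to some $\xi\colon S_\phi\to\pp^{-1}$ by Lemma \ref{lem: exp}(1). Then, $\xi(\tau)=T+g$ with $g\in S$, and $\xi(1)=\xi(D\tau)=1+Dg$ is an invariant unit. Dividing by it proves the claim.

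Next, we use Lemma \ref{lem: exp}(3) to find an admissible $\phi$ with $\phi^*f=0$.

\emph{Step 1.} We have $\phi_0^*f\in\pp\cap R=(x,z)$, and $x$ generates $\pp^2$. The equivariant maps $x\xi_{\phi_0}$ and $g\mapsto z\xi_{\phi_0}(g)+y^r(g+\bar g)$ send $1$ to $x$ and $z$. Both take values in $\pp$, the second because $z\zeta+y^r=\bar w/(y^\ell(\zeta+1))$ and $g+\bar g\in(w^\ell)$. So there is a $\xi$ with values in $\pp$ and $\xi(1)=\phi_0^*f$. It yields an admissible $\phi$ with $\phi^*f\in\pp^2$.

\emph{Step 2.} For this $\phi$, let $\xi=cx\xi_\phi$ with $c\in k[[y]]$. Then,
$$\phi_\xi^*f\equiv\phi^*f+cx+c^2f_2(x\xi_\phi)\equiv(\beta_0+c+\beta_2c^2)\,x\pmod{\pp^3},$$
where $\beta_0,\beta_2\in(S/\pp)^G=k[[y]]$. By Hensel's lemma, the bracket has a root. So we can achieve $\phi^*f\in\pp^3$.

\emph{Step 3.} If $\phi^*f\in\pp^i$ with $i\geq3$, then $\xi=(\phi^*f)\xi_\phi$ takes values in $\pp^{i-1}$, and $\phi_\xi^*f\in\pp^{2i-2}$. This iteration converges.

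We now have an equivariant retraction $\phi\colon Y\to C_\eps$. The functions $1/\xi_\phi(\tau)$ and $\phi^*v$ are coordinates on $Y$, and they transform by \eqref{eq: model}.
\end{proof}

\begin{Proposition}\label{prop: curves}
If $C_\eps$ and $C_{\eps'}$ are conjugate, then so are $Y_\eps$ and $Y_{\eps'}$. The converse holds if $s>2$.
\end{Proposition}

\begin{proof}
As in the proof of Lemma \ref{lem: rank}, the algebra $\OO_{C_\eps}\#kG$ has only one indecomposable projective module, and its rank is $2$. By Lemma \ref{lem: exp}(1), this module is $\OO_{C'_\eps}$. So $C_\eps$ determines the $\mathbb P^1$-bundle, and thus $Y_\eps$.

Conversely, a conjugation maps the curve $\{u=0\}\cong C_\eps$ to a smooth stable curve in $Y_{\eps'}$ on which $D$ vanishes to order $s$. If $u$ were a uniformiser on it, then this order would be $2$. So $v$ is a uniformiser, and the curve projects isomorphically onto $C_{\eps'}$.
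\end{proof}

The case $s=2$ is $D_6^1$. We are about to see that there all $C_\eps$ are conjugate, so that the converse holds as well.

\subsection{Counting conjugacy classes}
From now on, $y=v^q$, and $\eps_i$ is the coefficient of $y^i$ in $\eps$.

\begin{Lemma}\label{lem: criterion}
Let $\theta=0$ and $\kappa=\sum_{i=1}^ea^{q-2^i}v^{2^{i-1}}$. The equivariant isomorphisms from $C_\eps$ to curves $C_{\eps'}$ are exactly those given by
$$v'=v+\mu\kappa+b,\qquad \eps'(v'^q)=\eps+\mu\eps^{q-1},\qquad \mu\in k[[y]],\ b\in yk[[y]].$$
If $C_\eps$ and $C_{\eps'}$ are conjugate and $j=\ord\eps$, then there are $c_0\in k^\times$, $c_1,\dots,c_{e-1}\in k$, and $\psi\in y^hk[[y^h]]$ with
\begin{equation}\label{eq: congruence}
\eps'\Bigl(\sum_ic_i^{2q}y^{2^i}+\psi\Bigr)\equiv\sum_ic_i\,\eps(y)^{2^i}\pmod{y^{(q-1)j}}.
\end{equation}
\end{Lemma}

\begin{proof}
Such an isomorphism is a uniformiser $v'$ with $v'\mapsto v'+a't+t^2$ for some $a'\in k[[y]]$. A telescoping sum gives $\kappa\mapsto\kappa+a^{q-1}t$. So $v'=v+\mu\kappa+b$ with $\mu=(a+a')/a^{q-1}$ and $b\in k((y))$. Since $\ord_v\kappa=h$, this is a uniformiser if and only if $\mu\in k[[y]]$ and $b\in yk[[y]]$. In this case, $v'^q\equiv y+\mu^qy^h+b^q$ modulo $a^q$.

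An automorphism of $\balpha_q$ is a polynomial $\Lambda=\sum c_it^{2^i}$ with $c_0\neq0$. Twisting by it replaces $\tau$ by $\Lambda(\tau)$. So it replaces $a$ by $\Lambda(a)$, and $v$ by $\Lambda(\tau)\Lambda(\bar\tau)$, which is congruent to $\sum c_i^2v^{2^i}$ modulo $a$. Composing the two operations gives \eqref{eq: congruence}.
\end{proof}

\begin{Proposition}\label{prop: count}
The curves $C_\eps$ that belong to one of $D_6^1$, $D_{12}^2$, $D_{14}^3$ form a single conjugacy class. For every other RDP in Lemma \ref{lem: models}, they form infinitely many.
\end{Proposition}

\begin{proof}
\emph{The case $\theta=0$ and $(q,j)\neq(4,1)$.} Modulo $y^{(q-1)j}$, the series of order $j$ form a variety of dimension $(q-2)j$. Only the terms of $\psi$ of degree at most $(q-2)j$ matter in \eqref{eq: congruence}. So a conjugacy class lies in a constructible set of dimension at most $e+\lfloor(q-2)j/h\rfloor$. This is smaller than $(q-2)j$ unless $q=4$ and $j\leq2$.

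For $(q,j)=(4,2)$, take $\eps=y^2+\lambda y^3$ and $\eps'=y^2+\lambda'y^3$. Then, \eqref{eq: congruence} gives $c_0^{15}=1$ and $\lambda=c_0^{23}\lambda'$.

\emph{The case $\theta=1$ and $q\geq16$.} Take $\eps=\lambda y^3$ and restrict the action to the characteristic subgroup scheme $\balpha_h$. This gives the $\balpha_h$-curve of the series $y+\lambda y^6$. Apply \eqref{eq: congruence} with $h$ in place of $q$. The coefficients of $y$ and $y^6$ give $c_0^{q-1}=1$ and $\lambda=c_0^{6q-1}\lambda'$.

\emph{The case $D_{12}^2$.} Here, $\theta=0$, $q=4$, and $j=1$, and we use the operations in Lemma \ref{lem: criterion} with $b=0$. A twist by $c_0t$ makes $\eps_1=1$. A constant $\mu$ changes $\eps_3$ to $\eps_3+\mu$. A twist by $t+ct^2$ changes $\eps_2$ to $\eps_2+c+c^8$ and keeps $\eps_3$. So we can achieve $\eps\equiv y$ modulo $y^4$. For $i\geq1$, the choice $\mu=cy^i$ adds $c$ to $\eps_{i+3}$ and keeps the lower coefficients. In the limit, $\eps=y$.

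\emph{The cases $D_6^1$ and $D_{14}^3$.} Here, $\theta=1$ and $h\in\{2,4\}$. Put $w=\tau^q$ and write $\Tr g=g+\bar g$ and $\Nm g=g\bar g$. Note that $a^2=y+\eps^2$ and $\Tr k[[w]]=y^hk[[y]]$.

Every $\Lambda=t+\sum_{i\geq1}c_it^{2^i}$ is an automorphism of $G$. Let $\varphi\in\Lambda(\tau)-\tau+wk[[w]]$ and let $\chi\in wk[[w]]$ solve $\chi=\varphi^h+\chi^hw^{h/2}$. Then, $\tau'=\tau+\varphi+\chi\tau^h$ satisfies $\tau'^h=\tau^h+\chi$ and $\tau'\mapsto\tau'*\Lambda(t)$. So $(\tau',\bar\tau')$ conjugates $C_\eps$ to the curve $C_{\eps'}$ with
$$\eps'\bigl(\Nm(w+\chi^2)\bigr)=\eps(y)+\Tr\varphi+a^h\Tr\chi+\Nm\chi.$$
We make three choices.
\begin{enumerate}
\item $\varphi=c\tau^2$ adds $c+c^q$ to $\eps_1$.
\item If $h=4$, then $\varphi=c\tau^4$ adds $c+c^8$ to $\eps_2$ and keeps $\eps_1$ and $\eps_3$.
\item $\varphi=cy^iw$ adds $c$ to $\eps_{h+i}$ if $i\geq1$, and $c+c^q$ if $i=0$. It keeps the lower coefficients.
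\end{enumerate}
For $h=2$, this reduces $\eps$ to $0$. For $h=4$, it shows that we may assume $\eps_1=0$, and that the class then depends only on $\eps_3$. It remains to show that $C_0$ is isomorphic to curves with $\eps'_1=0$ and arbitrary $\eps'_3$.

On $C_0$, we have $a=v^4$ and $\nu=v^2+a^2v$. Let $\partial=a^4\,d/da$, so that $g\mapsto g+t^4\partial g$ for $g\in k[[a]]$. For $c\in k$ and $\mu\in k[[a]]$, put
$$v'=v+\mu\nu+ca,\qquad a'=a+\mu a^3,\qquad \beta=\mu^2a+c^2a^2+caa'^2.$$
Then, $\nu':=v'^2+a'^2v'=(a'/a)^3\nu+\beta$, and \eqref{eq: model} gives
$$v'\mapsto v'+a't+t^2+\bigl(a^{-3}\nu\,\partial a'+\mu+ca^4\bigr)t^4+(\partial a')\,t^5.$$
So $(a',v')$ defines an equivariant map to $W$, provided that $\mu=ca^4+a'\beta$ and that $E:=\partial a'+a'^4$ vanishes. The first equation has a solution $\mu\equiv c^2a^3$ modulo $a^4$, by iteration. Applying $\partial$ to it and eliminating $ca^4$, we get
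$$\partial\mu=\beta E+a'a^4\mu^2+a'^3\mu=\beta E+\mu a^3+\mu^4a^9.$$
On the other hand, $E=a^3(\partial\mu+\mu a^3+\mu^4a^9)$. Thus, $E=a^3\beta E$, and $E=0$. Finally, $a'+v'^4\equiv c^4y^2+c^2y^3$ and $v'^8\equiv y$ modulo $y^4$. Hence, $\eps'_1=0$ and $\eps'_3=c^2$.
\end{proof}

\section{The remaining $E_n$-singularities}\label{sec: E}

In this section, we treat the $E_n$-singularities of Facts \ref{facts}(1) that are not in Table \ref{table: small}. The group scheme of a minimal presentation is then infinitesimal and unipotent.

\subsection{RDPs without presentation}
For very small presentations, the following is part of \cite[Theorem 9.2]{LMM}.

\begin{Proposition}\label{prop: none}
The RDPs $E_8^0$ in characteristic $3$ and $E_7^0$, $E_7^1$, $E_7^2$, $E_8^1$, $E_8^3$ in characteristic $2$ have no presentation.
\end{Proposition}

\begin{proof}
It suffices to exclude minimal presentations. By Lemma \ref{lem: eta}, the first torsor has non-zero class. We saw in Section \ref{sec: D} that $D_5^{1/2}$ and $D_7^{1/2}$ have no presentation. So Facts \ref{facts}(3) excludes $E_7^2$ and $E_7^1$, and then $E_8^3$.

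In the other cases, $H^2_\mm(R)[F]$ is generated by the class of a single torsor. By Lemma \ref{lem: eta}, it suffices to show that its form $\eta_0$ lies in $\mm\,\Omega$.

For $E_8^0$ with $p=3$, the equation is $z^2+x^3+y^5$, the class is $x^2/(yz)$, and $\eta_0=dz/y^3$. This is $y$ times $dz/y^4=-dy/z\in\Omega$.

For $E_7^0$, the equation is $z^2+x^3+xy^3$ and $\eta_0=dx/y^2$. This is $x$ times $dx/(xy^2)=dy/(x^2+y^3)\in\Omega$.

For $E_8^1$, the equation is $f=z^2+x^3+y^5+xy^3z$ and $\eta_0=dx/y^2$. The derivations
$$y^3\partial_x+y^2z\,\partial_y+(x+yz^2)\partial_z,\qquad y^2z\,\partial_x+(x+yz^2)\partial_y+(y+z^3)\partial_z$$
kill $f$, and the $2\times2$ minors of their coefficients are $f_x,f_y,f_z$. So they form a basis of $\Theta_U$. On them, $\eta_0$ takes the values $y$ and $z$.
\end{proof}

\subsection{The $E_8^1$-singularity in characteristic $3$}
We write $\bM_2$ as $\Spec k[t]/(t^9)$ with the law $t*t'=t+t'+t^3t'^6+t^6t'^3$. It acts on $\Aff^1$ by $\tau\mapsto\tau*t$, preserving $d\tau$. Let $W$ be the third symmetric power. Using $\tau^3\mapsto\tau^3+t^3$, one checks that
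$$\Sigma=e_1+(e_1e_2-e_3)^3$$
is invariant. Let $D$ and $\partial$ be the coefficients of $t$ and $t^3$ in the coaction. They commute, and
$$De_3=e_2,\qquad De_2=-e_1,\qquad De_1=0,\qquad \partial e_3\in1+(e_1,e_2,e_3)^3.$$

\begin{Proposition}\label{prop: E81}
Every minimal presentation of $E_8^1$ in characteristic $3$ has stabiliser $\balpha_3$ and is conjugate to the $\bM_2$-action on $\{\Sigma=0\}\subseteq W$.
\end{Proposition}

\begin{proof}
\emph{Step 1: The group scheme.} By Lemma \ref{lem: eta} and Facts \ref{facts}(3), $Y/G'$ is of type $E_6^0$. By Proposition \ref{prop: alphap}, $G'=\balpha_3$ acts as in Table \ref{table: small}. So $G$ is $\balpha_9$ or $\bM_2$, by \cite[Proposition 3.6]{LMM}. For $\balpha_9$, the class of the first torsor would lie in $F(M)=0$. Thus, $G=\bM_2$, and $H=\balpha_3$ by \eqref{eq: rank}. Let $\FF_i\subseteq S$ be the filtration by the weights of Table \ref{table: small}, so that $D\FF_i\subseteq\FF_{i+1}$.

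\emph{Step 2: Maps to $W$.} Since $G$ acts freely on $Y\times\Aff^1$, invariant functions extend from the stable closed subscheme $G/H\times\Aff^1$. The invariant functions on the latter are $k[[\tau]]^H=k[[\tau^3]]$. An invariant extension of $\tau^3$ cuts out a stable divisor of degree $3$. So there is an equivariant $\phi\colon Y\to W$.

For any such $\phi$, put $(a,v,u)=\phi^*(e_1,e_2,e_3)$. The tangent vector $g\mapsto(\partial g)(0)$ vanishes on $D(S)$, but not on $u$. The linear part of $D$ is nilpotent of rank one. Hence, $u$ and $v=Du$ are coordinates, and giving them the weights $1$ and $2$ defines the filtration $\FF_\bullet$. It therefore suffices to find $\phi$ with $\phi^*\Sigma=0$.

\emph{Step 3: The filtration on $R$.} We have $\partial u\in1+\FF_3$, $\partial v=D\partial u\in\FF_4$, and
$$\partial(fg)=f\partial g+g\partial f+\tfrac12(Df\,D^2g+D^2f\,Dg).$$
So $\partial-\partial_u$ raises weights by at least $2$. Leading forms of invariants are killed by $\partial_u$ and by the leading term of $D$, hence lie in $k[u^3,v^3]$. The maximal ideal of $S^{G'}$ lies in $\FF_3$, so $x,y,z\in\FF_5$ by Facts \ref{facts}(3), and then $x,y,z\in\FF_6$.

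The length of $S/(x,y)$ is $18$. It is at least half the product of the weights of $x$ and $y$, with equality only if their leading forms are coprime. So these forms span $\langle u^6,v^3\rangle$. By the equation $z^2+x^3+y^5+x^2y^3=0$, the leading forms of $x$ and $z$ are multiples of $u^6$ and $u^9$. It follows that $R\cap\FF_n$ is topologically spanned by the $x^iy^jz^l$ with $l\leq1$ and $6i+6j+9l\geq n$.

\emph{Step 4: The linear problem.} Let $\xi\colon\phi^*\Omega^1_W=S_\phi\to S$ be equivariant and put $\lambda=\xi(de_3)$. Then, $\xi(de_2)=D\lambda$ and $\xi(1)=-D^2\lambda\in\mm$. We call the weight of $\lambda$ the \emph{weight} of $\xi$.

We claim that the $\xi(1)$ exhaust $\mm$. By descent over $U$, the maps $\xi$ form the module $\Hom_R(S_\phi^G,R)$. By local duality, the cokernel of evaluation at $1$ is dual to the kernel of $H^2_\mm(R)\to H^2_\mm(S_\phi^G)$. Since $S$ is a direct summand of $S_\phi$, this kernel vanishes in $H^2_\mm(S)$. Since $S^9\subseteq R$, it lies in $M$, which has length one. This proves the claim.

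If $\lambda\in\FF_i$, then $\partial\lambda=\xi(d\partial e_3)\in\FF_{i+2}$, and so $\partial_u\lambda\in\FF_{i+2}$. For $\lambda\in\nn$, this gives first $\lambda\in\FF_2$ and then $\lambda\in\langle v,u^3,v^2\rangle+\FF_5$. Hence, $D^2\lambda\in ka^2+\FF_7$. Since $\phi^*\Sigma\in\FF_6$, the leading form of $a$ is $u^3$. Thus, $\xi(1)\in I:=(x,z)+\mm^2$.

The $\xi$ of positive weight have codimension at most one, so their values $\xi(1)$ exhaust $I$. The vector field $D$ defines one of them, $\xi_D$, with $\lambda=v$ and $\xi_D(1)=0$. Subtracting multiples of $\xi_D$, we see that the $\xi$ of weight at least $3$ already exhaust $I$.

\emph{Step 5: The iteration.} Let $\xi$ have weight at least $i\geq2$. By Lemma \ref{lem: exp}(3), $\phi_\xi^*e_3\equiv u+\lambda+\lambda_2$ modulo $\FF_{3i}$, where $\lambda_2\in\FF_{2i}$ is quadratic in $\xi$. Using $e_1=-D^2e_3$, we obtain
$$\phi_\xi^*\Sigma\equiv\phi^*\Sigma+\xi(1)-D^2\lambda_2-\lambda^3\pmod{\FF_{3i+1}}.$$
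The last two terms lie in $\FF_{2i+2}$. We now replace $\phi$ by $\phi_\xi$ repeatedly.
\begin{enumerate}
\item For $\xi=c\,\xi_D$, the coefficient of $v^3$ in $\phi_\xi^*\Sigma$ is a cubic polynomial in $c$. A root gives $\phi^*\Sigma\in I$.
\item Take $\xi$ of weight at least $3$ with $\xi(1)=-\phi^*\Sigma$. This gives $\phi^*\Sigma\in R\cap\FF_8=kz+\mm^2$.
\item Take $\xi=c\,\xi_z$, where $\xi_z$ has weight at least $3$ and $\xi_z(1)=z$. Then, $\phi_\xi^*\Sigma\in\FF_8$, and its $z$-coefficient is a polynomial in $c$ with linear term $c$. A root gives $\phi^*\Sigma\in\FF_{12}$.
\item If $\phi^*\Sigma\in\FF_n$ with $n\geq12$, then $\phi^*\Sigma=g_1x+g_2y$ with $g_1,g_2\in R\cap\FF_{n-6}$. So it is $-\xi(1)$ for a $\xi$ of weight at least $n-6$, and $\phi_\xi^*\Sigma\in\FF_{2n-10}$.
\end{enumerate}
Repeating (4) converges to a $\phi$ with $\phi^*\Sigma=0$.
\end{proof}

\subsection{Proof of Theorems \ref{thm: B} and \ref{thm: C}}
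Let $X$ be an RDP. First, assume that its universal cover is F-regular. Then, this cover has a linearly reductive presentation by \cite[Theorem 11.2]{LRQ}. By Theorem \ref{thm: stabiliser} and Lemma \ref{lem: Lie}, every minimal presentation of $X$ has $G^\circ$ trivial or multiplicative, so it is very small. By Facts \ref{facts}(1), there are three cases.
\begin{enumerate}
\item If $X$ is F-regular, then there is exactly one very small presentation, by \cite[Theorems 8.1 and 11.2]{LRQ}.
\item If the universal cover is regular, then $G^\circ$ acts freely by purity. So $G^\circ=1$, and the presentation is the universal cover.
\item If $X$ is $D_n^r$ with $4r>n$, then there is none.
\end{enumerate}

The other RDPs are listed in Facts \ref{facts}(1). Those in Table \ref{table: small} are covered by Proposition \ref{prop: alphap}. The remaining $D_n^r$ are covered by Section \ref{sec: D}, and the remaining $E_n^r$ by Propositions \ref{prop: none} and \ref{prop: E81} together with Facts \ref{facts}(4). In these remaining cases, every minimal presentation has $H=\balpha_p\neq G$, so none is very small. \qed

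\section{Counter-examples}\label{sec: counter}

In this last section, we show that the uniqueness in Theorem \ref{thm: B} does not extend to arbitrary quotient singularities.

Let $d\geq2$. Put $q=p$ if $p$ is odd and $q=4$ if $p=2$. Let $\balpha_q$ act on $k[[u_1,\dots,u_d]]$ by $\rho_0(u_i)=u_i+tu_i^q$, with vector field $D=\sum u_i^q\partial_{u_i}$. We define a second action $\rho$.
\begin{enumerate}
\item If $p$ is odd, then $\rho$ is given by $D'=(1+u_1)^{-1}D$. Indeed, $D'^p$ is a multiple of $D'$ by Hochschild's formula, and it vanishes because $D'(u_1+u_1^2/2)=u_1^p$.
\item If $p=2$, then $\rho(u_i)=u_i+(t+u_1^4t^2)u_i^4$.
\end{enumerate}

\begin{Proposition}\label{prop: counter}
The actions $\rho_0$ and $\rho$ are very small presentations of the same singularity, and they are not conjugate.
\end{Proposition}

\begin{proof}
Both fix the closed point, and their vector fields vanish nowhere else. They have the same invariants: this is clear for odd $p$, and for $p=2$ they differ by an automorphism of $\balpha_4$ over the invariant ring.

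Give the $u_i$ degree $1$ and $t$ degree $1-q$, so that $\rho_0$ preserves degrees. We have $\rho(u_i)=\rho_0(u_i)+c_i+\cdots$, with $c_i$ of degree $2$ and the dots of higher degree. Explicitly,
$$c_2=-tu_1u_2^q-\tfrac12t^2u_1^qu_2^q\quad(p\text{ odd}),\qquad c_2=t^2u_1^qu_2^q\quad(p=2).$$
If the actions were conjugate, then there would be coordinates $w_i$ and an automorphism $\Lambda$ of $\balpha_q$ with $\rho(w_i)=w_i+\Lambda(t)w_i^q$. The left side has no terms of negative degree, so $\Lambda$ is linear.

Write $w_i=l_i+Q_i+\cdots$ with $l_i$ linear and $Q_i$ quadratic. In degree $2$, we find $l_i(c_1,\dots,c_d)=Q_i-\rho_0(Q_i)$. Since the $l_i$ form a basis, $c_2=Q-\rho_0(Q)$ for some quadratic form $Q$. But in $Q-\rho_0(Q)$, the monomials $tu_1u_2^q$, $tu_1^qu_2$, and $t^2u_1^qu_2^q$ have the same coefficient, and in $c_2$ they do not.
\end{proof}

\end{document}
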